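\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\CC{\mathbb C}\def\PP{\mathbb P}\def\OO{\mathcal O}
\def\fm{\mathfrak m}\def\fn{\mathfrak n}
\def\bS{\mathbf S}\def\hS{\widehat{\mathbf S}}
\def\Sym{\operatorname{Sym}}\def\Hom{\operatorname{Hom}}
\def\Aut{\operatorname{Aut}}\def\Exp{\operatorname{Exp}}
\def\Gr{\operatorname{Gr}}

\title[Recognizing horospherical varieties]{Recognizing horospherical varieties
of Picard number one by a Cousin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{minimal rational curve, local equivalence, horospherical variety}
\subjclass[2020]{14J45, 14M27, 32M12}

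\begin{document}

\begin{abstract}
Hong and Kim, completing work of Hwang and Li, showed that each of Pasquier's
horospherical varieties $X$ is determined among Fano manifolds of Picard number
one by its variety of minimal rational tangents. We give a short proof for all
five families. After rescaling, the minimal rational curves converge to the
lines of a model variety. The first deviation from this limit poses an additive
Cousin problem for vector fields, and a solution removes the deviation. No
Cartan connection, prolongation or computation of Lie algebra cohomology is
needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complex Fano manifold of Picard number one with a minimal dominant
rational component $\mathcal K$. The tangent directions of the curves of
$\mathcal K$ through a general point $x$ form the variety of minimal rational
tangents $\mathcal C_x(M)\subset\PP T_xM$. The program of Hwang and Mok asks
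when this projective variety determines $M$. The first answer concerned
homogeneous varieties.

\begin{theorem}[Mok \cite{Mk}, Hong and Hwang \cite{HH}]\label{long}
A rational homogeneous variety defined by a long simple root is determined,
among Fano manifolds of Picard number one, by the projective equivalence class
of its variety of minimal rational tangents at a general point.
\end{theorem}

A natural next class consists of the horospherical varieties. These are the
normal varieties on which a reductive group $L$ has an open orbit that is a
torus bundle over a flag variety. For a simple root $\alpha$, let $V_\alpha$ be
the corresponding fundamental representation and $v_\alpha$ a highest weight
vector. We number roots as in Bourbaki.

\begin{theorem}[Pasquier \cite{Pa}; see also Section 1 of \cite{GPPS}]\label{list}
The smooth projective nonhomogeneous horospherical varieties of Picard number
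one are the varieties
$X=\overline{L[v_\alpha+v_\beta]}\subset\PP(V_\alpha\oplus V_\beta)$ for the
following triples $(L,\alpha,\beta)$:
\begin{enumerate}
\item $(B_m,\alpha_{m-1},\alpha_m)$, $m\ge3$;
\item $(B_3,\alpha_1,\alpha_3)$;
\item $(C_m,\alpha_k,\alpha_{k-1})$, $2\le k\le m$, the odd symplectic
Grassmannian of $k$-planes in $\CC^{2m+1}$;
\item $(F_4,\alpha_2,\alpha_3)$;
\item $(G_2,\alpha_2,\alpha_1)$.
\end{enumerate}
The orbits of $\Aut^0(X)$ are $Z=L[v_\beta]$, which has codimension at least
two, and $X\setminus Z$.
\end{theorem}

We give a new proof of the main theorem of Hong and Kim \cite{HK}.

\begin{theorem}\label{main}
Let $X$ be any variety in Theorem \ref{list}, and let $o\in X\setminus Z$. Let
$M$ be a Fano manifold of Picard number one with a minimal dominant rational
component. If $\mathcal C_x(M)\subset\PP T_xM$ is projectively equivalent to
$\mathcal C_o(X)\subset\PP T_oX$ for general $x\in M$, then $M\cong X$.
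\end{theorem}

The statement in \cite{HK} omits the word ``nonhomogeneous'', but the varieties
treated there are exactly those of Theorem \ref{list}. Our proof also gives
Theorem \ref{long}, apart from the classical case of projective space, and its
analogue for symplectic Grassmannians \cite{HL1}. The two remaining homogeneous
varieties, defined by the short roots of $F_4$, are treated neither in
\cite{HK} nor here.

Hwang and Li proved cases (3) and (5) by constructing Cartan connections
\cite{HL1,HL2}. Hong and Kim proved the other three. They use fundamental forms
to extend a $G_0$-structure along a general minimal rational curve. They then
combine the prolongation found in \cite{Ki}, a computation of its second Lie
algebra cohomology, and the equivalence theory of \cite{HMo}. We use none of
these results.

Instead we compare the two families of curves directly. Under weighted
dilations at $x$, the evaluation map of $\mathcal K$ takes the form
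$e_t=e_0+t^k\eta+\cdots$, where $e_0$ is the evaluation map of the lines in an
affine cell of $X$. The curves of both families have the same anticanonical
degree. This forces the polar part of $\eta$ at infinity to descend to $X$,
outside codimension three. We can then remove $\eta$ by a change of coordinates,
provided that a class of weight $k>0$ in $H^1(X,TX)$ vanishes. Pasquier and
Perrin \cite{PP} showed that this group is zero, except in case (5), where it
is a line whose weight turns out to be zero. As in all earlier proofs, the
Cartan--Fubini theorem makes the resulting local equivalence global.

Several auxiliary ideas are borrowed. The rescaling is the usual nilpotent
approximation \cite{RS}. The symbol algebra is identified by a dimension count,
as in \cite{HH,HK}. The convergence argument follows the Segre set method of CR
geometry \cite{BER}. The use of presymplectic Grassmannians in case (3) is due
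to Hwang and Li \cite{HL1}.

Section \ref{s:vmrt} recalls what we need about minimal rational curves.
Section \ref{s:models} states a criterion for local equivalence, and Section
\ref{s:horo} checks its hypotheses when $\alpha$ is long. Section \ref{s:local}
proves the criterion. Section \ref{s:C} applies it to case (3) with $k<m$, the
only case in which $\alpha$ is short.

\section{Varieties of minimal rational tangents}\label{s:vmrt}

\subsection{Standard facts}
Let $(M,\mathcal K)$ be as above and put $n=\dim M$. A \emph{member} is a map
$f:\PP^1=\CC\cup\{\infty\}\to M$ that birationally parametrizes a curve of
$\mathcal K$. A hat denotes an affine cone. Throughout, we assume that for
general $y$ the variety $\mathcal C_y=\mathcal C_y(M)$ is projectively
equivalent to a fixed smooth irreducible variety $\bS\subset\PP\fm$ of dimension
$p$, where $\dim\fm=n$.

\begin{proposition}[\cite{Ke}, \cite{HM04}, Section 1 of \cite{Hw01}]\label{standard}
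Over a dense Zariski open subset of $M$, the tangent map identifies the
universal family of $\mathcal K$ with $\bigcup_y\mathcal C_y$. If $f$ is a
member and $f(s)$ lies in this subset, then
$f^*TM\cong\OO(2)\oplus\OO(1)^p\oplus\OO^{n-p-1}$, and the fiber at $s$ of the
positive part is $T_{f'(s)}\widehat{\mathcal C}_{f(s)}$.
\end{proposition}

\begin{proposition}[Proposition 1.2.2 of \cite{HM99}]\label{generate}
No proper integrable meromorphic distribution on $M$ contains
$\widehat{\mathcal C}_y$ for general $y$.
\end{proposition}

\begin{theorem}[Cartan--Fubini extension, \cite{HM01}]\label{CF}
Let two Fano manifolds of Picard number one have smooth, irreducible, nonlinear
varieties of minimal rational tangents at general points. A biholomorphism
between connected open subsets that identifies these varieties extends to an
isomorphism of the two manifolds.
\end{theorem}

\subsection{Coframes}
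An \emph{$\bS$-coframe} at a general point $x$ is a holomorphic $\fm$-valued
$1$-form $\theta$ near $x$ such that each $\theta_y$ is an isomorphism carrying
$\widehat{\mathcal C}_y$ onto $\hS$. One exists by generic smoothness, since
such isomorphisms form a variety dominating $M$. Define
$\sigma_y:\wedge^2\fm\to\fm$ by
\[
\sigma(v,u)=\theta([\theta^{-1}v,\theta^{-1}u])=-d\theta(\theta^{-1}v,\theta^{-1}u).
\]
The following constraint is well known; compare \cite{HM99,Hw10}.

\begin{lemma}\label{jacobi}
Let $f$ be a member with $y=f(0)$ near $x$, and put $v(s)=\theta(f'(s))$. Each
$u\in T_{v(0)}\hS$ is the initial value of a holomorphic function
$u(s)\in T_{v(s)}\hS$ such that
\[
\dot u(0)+\sigma_y(v(0),u)\in T_{v(0)}\hS .
\]
\end{lemma}

\begin{proof}
Extend $\theta_y^{-1}u$ to a section of the positive part of $f^*TM$. Since $f$
is free, this section is the derivative at $r=0$ of a family of members $f_r$.
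Put $v=\theta(\partial_sf_r)$ and $u=\theta(\partial_rf_r)$. Then
$\partial_su+\sigma(v,u)=\partial_rv$, which is tangent to $\hS$.
\end{proof}

\section{Geometric structures}\label{s:models}

\subsection{Models}
Let $\fm=\fm_1\oplus\dots\oplus\fm_\mu$ be a graded Lie algebra with
$\fm_1\ne0$, and write $v_i$ for the components of $v\in\fm$. Let $N=\exp\fm$,
with identity $o$. The \emph{dilation} $\delta_t$ is the automorphism of $\fm$,
and of $N$, that acts on $\fm_i$ by $t^i$.

\begin{definition}
Let $X$ be a normal projective variety containing $N$ as the complement of a
hyperplane section $H$. Suppose that the actions by left translations and by
dilations extend to $X$. Let $\bS\subset\PP\fm$ be the set of tangent directions
of the lines on $X$ through $o$, and put
\[
\Sigma=\{v\in\hS:v_1\neq0\},\qquad A=N\times\Sigma,\qquad
e_0(a,s)=y\exp(sv)\quad\text{for }a=(y,v)\in A .
\]
We call $X$ a \emph{model} if the following conditions hold.
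\begin{itemize}
\item[(M1)] $\bS$ is smooth and irreducible, and $\hS$ lies in
$\fm_1\oplus\fm_2$ and generates $\fm$.
\item[(M2)] For $0\ne v\in\hS$, the map $s\mapsto\exp(sv)$ extends to an
isomorphism of $\PP^1$ onto a line in the smooth locus of $X$.
\item[(M3)] The complement of $X^0=\Aut^0(X)\cdot o$ has codimension at least two.
\end{itemize}
\end{definition}

For a model, $e_0$ extends to $A\times\PP^1\to X$, with
$e_0^{-1}(H)=A\times\{\infty\}$. Let $X^1$ be its image, and put
$\ell_a=e_0(a,\cdot)$.

\begin{lemma}\label{lines}
Let $X$ be a model.
\begin{enumerate}
\item Every section of $\ell_a^*TX$ is $de_0(\zeta+bs^2\partial_s)$ for a unique
$(\zeta,b)\in T_aA\times\CC$. Moreover $\deg\ell_a^*TX=p+2$.
\item The map $e_0$ is a submersion. In particular $X^1$ is Zariski open.
\item The fibers of $e_0$ over $H\cap X^0\cap X^1$ are connected.
\end{enumerate}
\end{lemma}

\begin{proof}
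The vector fields of the $N$-action generate $\ell_a^*TX$ at $s=0$, so this
bundle is globally generated. Hence the space of maps $\PP^1\to X$ is smooth at
$\ell_a$, with tangent space $H^0(\ell_a^*TX)$. The nearby maps are
$s\mapsto e_0(a',s/(1-bs))$, and $(a',b)$ can be read off holomorphically from
the $2$-jet at $0$. Thus $(a',b)$ are local coordinates, and
$n+\deg\ell_a^*TX=\dim A+1$. This proves (1), and global generation gives (2).

For $z\in X^0$, the parametrized lines $\ell$ with $\ell(\infty)=z$ form an
irreducible variety, since $\bS$ is irreducible. If $z\in H$, then $e_0^{-1}(z)$
is its Zariski open subset given by $\ell(0)\in N$ and $v_1\ne0$.
\end{proof}

\subsection{A criterion for local equivalence}

\begin{definition}
An $\bS$-coframe at $x$ is \emph{adapted} to the model $X$ if:
\begin{itemize}
\item[(A1)] $\sigma_y(\fm_i,\fm_j)\subset\bigoplus_{l\le i+j}\fm_l$ for $y$ near
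$x$, and at $y=x$ the $\fm_{i+j}$-component is the bracket of $\fm$;
\item[(A2)] if $f$ is a member with $f(0)=x$, and $v(s)=\theta(f'(s))$ satisfies
$v(0)\in\fm_1$, then $\dot v(0)\in\fm_1$.
\end{itemize}
Condition (A2) is automatic when $\hS\subset\fm_1$.
\end{definition}

\begin{theorem}\label{criterion}
Let $X$ be a model such that the dilations act trivially on the analytic
cohomology group $H^1(X^1,TX)$. If $M$ has a coframe adapted to $X$ at a general
point $x$, then there is a biholomorphic germ $\Phi:(X,o)\to(M,x)$ that carries
the tangent directions of lines onto the varieties of minimal rational tangents.
\end{theorem}

We prove this in Section \ref{s:local}. To check the first hypothesis we use the
Riemann extension theorem for cohomology.

\begin{theorem}[Scheja \cite{Sch}]\label{scheja}
For a vector bundle on a Cohen--Macaulay complex space, removing a closed
analytic subset of codimension at least three does not change $H^0$ or $H^1$.
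\end{theorem}

\section{Horospherical varieties associated with a long root}\label{s:horo}

\subsection{Lines}
Let $X$ be a variety of Theorem \ref{list} with $\alpha$ long, and put
$o=[v_\alpha]$ and $Y=Lo=L/P$. Let $L_0$ be the Levi subgroup of $P$ and $P^-$
the opposite parabolic subgroup. The nilradical $\fn=\bigoplus_{i>0}\fn_i$ of
the Lie algebra of $P^-$ is graded by the coefficient of $-\alpha$. Let
$\bS_Y\subset\PP\fn_1$ be the $L_0$-orbit of the root space of $-\alpha$.

\begin{proposition}[Propositions 1 and 7 of \cite{HM02}]\label{serre}
The lines on $Y$ through $o$ are
$[\exp(sz)v_\alpha]=[v_\alpha+szv_\alpha]$ with $[z]\in\bS_Y$. The variety
$\bS_Y$ spans $\PP\fn_1$. The Lie algebra $\fn$ is generated by $\fn_1$, with
defining relations $[z,z']=0$ for $[z]\in\bS_Y$ and $z'\in T_z\hS_Y$.
\end{proposition}

In particular $\bS_Y$ is nonlinear, as $Y$ is not a projective space.

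Let $U\subset V_\beta$ be the span of $Pv_\beta$, that is, the top graded piece
of $V_\beta$. In cases (1)--(5), it is a standard representation of a factor
$SL_2$, $Sp_4$, $SL_m$, $SL_3$, $SL_2$ of $L_0$, respectively. Hence $L_0$ is
transitive on $U\setminus0$, and $X=L\cdot\PP(\CC v_\alpha\oplus U)$. The linear
projection $\pi:X\setminus Z\to Y$ is the vector bundle
$\mathcal N=L\times_P\Hom(\CC v_\alpha,U)$.
(To obtain Theorem \ref{long}, read this section with $X=Y$, $U=0$ and
$Z=\emptyset$.)

Put $\fm=\fn\oplus U$, with $U$ central of degree one. The map
$(g,u)\mapsto g[v_\alpha+u]$ identifies $N=\exp\fn\times U$ with the set of
points of $X$ whose $v_\alpha$-coordinate is nonzero. For other descriptions of
this cell and of $\bS$, see \cite{Ki,HK,Ch}.

\begin{proposition}\label{ismodel}
The variety $X$ is a model, and
$\hS=\{z+u: z\in\hS_Y,\ u\in U,\ zu=0\}$.
\end{proposition}

\begin{proof}
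The dilations come from the center of $L_0$ and the scalars on $V_\beta$. Since
$X\setminus Z$ is homogeneous, the normal bundle $\mathcal N$ of $Y$ has nonzero
sections, and hence nonzero $\fn$-invariant ones. Evaluation at $o$ embeds the
latter in the irreducible $L_0$-module $\mathcal N_o$, so they form a copy of
$U$. Sections of $\mathcal N$ act on $X\setminus Z$ by fiberwise translation,
and the corresponding vector fields extend across $Z$. Thus $N$ acts on $X$.

A line through $o$ has the form $[v_\alpha+s(zv_\alpha+u)]$ with
$z+u\in\fn\oplus U$. Projecting to $Y$ shows that $z\in\hS_Y$. Such a line lies
on $X$ exactly when $\exp(-sz)u\in U$ for all $s$. As $z$ lowers the degree in
$V_\beta$, this means $zu=0$. The line is then $\exp(s(z+u))o$. This proves (M2)
and the formula for $\hS$.

The root space of $-\alpha$ kills $v_\beta$. By transitivity, each $u\in U$ is
therefore killed by some nonzero $z\in\hS_Y$. So $\hS$ is the closure of a
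vector bundle over $\hS_Y\setminus0$, and is irreducible. It spans $\fm_1$. The
variety $\bS$ is smooth because all lines through $o$ are free. Finally, (M3) is
part of Theorem \ref{list}.
\end{proof}

Thus $\mathcal C_o(X)=\bS$, and this is nonlinear because
$\bS\cap\PP\fn_1=\bS_Y$.

\subsection{The hypotheses of the criterion}

\begin{theorem}[Theorem 0.5 of \cite{PP}; \cite{Bo} for homogeneous $X$]\label{PP}
We have $H^1(X,TX)=0$, except in case {\rm(5)}, where this space has dimension one.
\end{theorem}

\begin{proposition}\label{H1}
The dilations act trivially on $H^1(X^1,TX)$.
\end{proposition}

\begin{proof}
Here $X^1$ is the union of all lines meeting $N$. It is stable under $P^-$ and
under translation by sections of $\mathcal N$, since these preserve $N$. It
contains $o$ and $s_\alpha o$. The Schubert cells of codimension at most two in
$Y$ are orbits of the opposite Borel subgroup through points $o$, $s_\alpha o$
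or $s_\gamma s_\alpha o$, with $\gamma\ne\alpha$ simple. Since $s_\gamma$ is
represented in $P^-$, the set $X^1$ contains these cells. As $\mathcal N$ is
globally generated, it contains their preimages under $\pi$. The open set $X^1$
also meets the irreducible variety $Z$, in $\PP U$. Hence $X\setminus X^1$ has
codimension at least three, and $H^1(X^1,TX)=H^1(X,TX)$.

By Theorem \ref{PP}, only case (5) remains. There the weights of $v_\alpha$ and
$v_\beta$ differ by $\alpha_1+\alpha_2$, so the center of $L_0$ acts on
$\mathcal N_o$ and on $\fn_1$ by the same character. The dilations therefore lie
in $G_2$, which acts trivially on any one-dimensional space.
\end{proof}

\begin{proposition}\label{adapted}
If $\mathcal C_y$ is projectively equivalent to $\bS$ for general $y$, then $M$
has an adapted coframe at a general point.
\end{proposition}

\begin{proof}
Take an $\bS$-coframe $\theta$ and put $D^1=\theta^{-1}\fm_1$, the span of the
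minimal rational tangents. Near a general point the sheaves
$D^{i+1}=D^i+[D^1,D^i]$ are subbundles, and they exhaust $TM$ by Proposition
\ref{generate}. The symbol algebra $\mathfrak s_y=\bigoplus D^i_y/D^{i-1}_y$
thus has dimension $n$, and is generated by $D^1_y\cong\fm_1$. Write
$\{\,,\}$ for its bracket. Lemma \ref{jacobi} gives
\[
\{v,v'\}=0\qquad\text{for }[v]\in\bS,\ v'\in T_v\hS .
\]
Hence $\{U,U\}=0$, and the relations of Proposition \ref{serre} hold in
$\mathfrak s_y$.

Given $[z]\in\bS_Y$, choose $0\neq u\in U$ with $zu=0$. For $g\in L_0$ the plane
spanned by $gz$ and $gu$ lies in $\hS$, so $\{gz,gu\}=0$. For $C$ in the Lie
algebra $\mathfrak l_0$ of $L_0$ and $c\in\CC$, we also have
$\{z+cu,Cz+cCu\}=0$. Differentiating in $g$ and in $c$ gives
\[
\{Cz,u\}+\{z,Cu\}=0,\qquad \{u,Cz\}+\{z,Cu\}=0 .
\]
So $\{z,Cu\}=0$. Since $\mathfrak l_0u=U$, the subspace $U$ is central.

It follows that $\theta_y^{-1}|_{\fm_1}$ extends to a surjection of graded Lie
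algebras $\fm\to\mathfrak s_y$, holomorphic in $y$. It is bijective by
dimension. Lift it holomorphically to an isomorphism $\fm\to T_yM$. The inverse
of the lift is an adapted coframe.
\end{proof}

\section{Local equivalence of geometric structures}\label{s:local}

In this section we prove Theorem \ref{criterion}. We use exponential coordinates
on $N$.

\subsection{Rescaling}
For $t\in\CC$ and $a=(y,v)\in A$, put $t\cdot a=(\delta_ty,\,v_1+tv_2)\in A$ and
$m_t(a,s)=(t\cdot a,ts)$. Then $e_0\circ m_t=\delta_t\circ e_0$. Let
$A_0=0\cdot A$.

\begin{definition}
A \emph{presentation} $(\phi,F)$ consists of a biholomorphic germ
$\phi:(N,o)\to(M,x)$ and a holomorphic family of members $F(a,\cdot)$, defined
for $a$ near $A_0$, with $F(A_0\times\{0\})=x$. It has \emph{order} $k\ge1$ if
\[
e_t=\delta_t^{-1}\circ\phi^{-1}\circ F\circ m_t\qquad(t\ne0)
\]
extends holomorphically in $(a,s,t)$ to a neighborhood of
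$A\times\CC\times\{0\}$, with $e_t=e_0+O(t^k)$.
\end{definition}

\begin{lemma}\label{start}
There is a presentation of order one such that $F(y,v,0)=\phi(y)$ and
$\theta(\partial_sF(y,v,0))=v$, where $\theta$ is the adapted coframe.
\end{lemma}

\begin{proof}
Let $\phi(z)$ be the image of $x$ under the time-one flow of $\theta^{-1}z$. By
Proposition \ref{standard}, the two conditions determine $F(y,v,\cdot)$ up to
$s\mapsto s/(1-bs)$. To fix $b$, choose a volume form near $x$ and pair it with
a section of $F(y,v,\cdot)^*K_M^{-1}$ that vanishes only at $\infty$. Require
the resulting function to have zero derivative at $s=0$. Moving the zero of the
section multiplies it by $(1+bs)^{p+2}$, so this fixes $b$ uniquely and
holomorphically.

Pull $\theta$ and $\sigma$ back by $\phi$, and put
\[
\theta^t=\delta_t^{-1}\circ\delta_t^*\theta,\qquad
\sigma^t_z=\delta_t^{-1}\sigma_{\delta_tz}(\delta_t\,\cdot,\delta_t\,\cdot).
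\]
By (A1), $\sigma^t$ is holomorphic at $t=0$, where it is the bracket of $\fm$.
We have $\theta^t_{rz}(z)=z$. Evaluating $d\theta^t$ on the surface
$(r,\rho)\mapsto r(z+\rho z')$ shows that $\Theta(r)=r\theta^t_{rz}(z')$ solves
\[
\Theta'=z'-\sigma^t_{rz}(z,\Theta),\qquad\Theta(0)=0 .
\]
So $\theta^t$ is holomorphic at $t=0$. The form $\theta^0$ is the left
Maurer--Cartan form of $N$, which solves the same equation.

Put $\mathbf v(a,s)=\theta(\partial_sF(a,s))\in\fm_1\oplus\fm_2$. Then
\[
\mathbf v(t\cdot a,ts)=v_1+tv_2+ts\,\partial_s\mathbf v(0\cdot a,0)+O(t^2),
\]
and the third term lies in $\fm_1$ by (A2). Hence
\[
\theta^t(\partial_se_t)=t\delta_t^{-1}\mathbf v(t\cdot a,ts)=v+O(t),
\qquad e_t(a,0)=y .
\]
This ordinary differential equation is holomorphic in $(a,t)$, and its solution
at $t=0$ is $y\exp(sv)$.
\end{proof}

\subsection{The Cousin problem}
The maps $e_t$ need not converge at $s=\infty$. The key point is that the
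kernels of their differentials do.

\begin{lemma}\label{kernel}
Take a presentation of any order. Each point of $A$ has a neighborhood $\Omega$
such that $\ker de_t$ extends to a distribution of corank $n$ on
$\Omega\times\PP^1$, holomorphic in $t$ near $0$.
\end{lemma}

\begin{proof}
Trivialize $TA$ near the given point, and consider the finite-dimensional space
\[
\Gamma=\Hom\bigl(\wedge^n(\OO_{\PP^1}^{\dim A}\oplus T\PP^1),\ \OO_{\PP^1}(p+2)\bigr).
\]
For small $t$, the map $e_t$ is a submersion on $|s|<1$. Let $\Gamma(a,t)$
consist of the elements of $\Gamma$ that are proportional to
$\wedge^nde_t(a,s)$ at every $s$ with $|s|<1$. This subspace is defined by
linear equations with coefficients holomorphic in $(a,t)$.

For $t\ne0$ it is nonzero: it contains $\wedge^nd(F\circ m_t)$, restricted to
$\{a\}\times\PP^1$, because members have anticanonical degree $p+2$. For $t=0$
it contains $\wedge^nde_0$, which vanishes nowhere on $\PP^1$ by Lemma
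\ref{lines}. Any other element of $\Gamma(a,0)$ is a holomorphic, hence
constant, multiple of this one.

By semicontinuity, $\Gamma(a,t)$ is a line for all nearby $(a,t)$, and so it has
a holomorphic generator. After shrinking, this generator vanishes nowhere on
$\PP^1$. By the identity theorem it is a decomposable $n$-form everywhere, and
it is proportional to $\wedge^nde_t$ near $\Omega\times\CC\times\{0\}$. Its
kernel is the required distribution.
\end{proof}

We say that an object on $X$ or on $A\times\PP^1$ has \emph{weight} $k$ if
pulling back by $\delta_\lambda$ or by $m_\lambda$ multiplies it by
$\lambda^k$. We write $\Exp$ for the time-one flow of a vector field.

\begin{proposition}\label{step}
Let $(\phi,F)$ have order $k$. There are holomorphic vector fields $\xi$ on $N$
and $\zeta=\zeta'(a)+b(a)s^2\partial_s$ on $A\times\PP^1$, both of weight $k$,
such that $(\phi\circ\Exp\xi,\ F\circ\Exp(-\zeta))$ has order $k+1$.
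\end{proposition}

\begin{proof}
Write $e_t=e_0+t^k\eta+O(t^{k+1})$. Then $\eta$ is a section of $e_0^*TX$ over
$A\times\CC$. It has weight $k$, because
$e_{\lambda t}=\delta_\lambda^{-1}\circ e_t\circ m_\lambda$.

Near a point of $A\times\{\infty\}$, choose coordinates $(z,w)$ on a polydisc
such that $z$ comes from $X$ and $e_0(z,w)=z$. The distribution of Lemma
\ref{kernel} has a basis $\partial_{w_j}+h_j(z,w,t)\cdot\partial_z$ with $h_j$
holomorphic. Where $z\notin H$, these vectors are killed by $de_t$, so
\[
h_j=-t^k\,\partial\eta/\partial w_j+O(t^{k+1}).
\]
Thus each $\partial\eta/\partial w_j$ extends holomorphically across
$s=\infty$, and so does $\eta(z,w)-\eta(z,w')$.

Let $\iota:N\to X^1$ be the inclusion and put $\mathcal Q=\iota_*TN/TX$, the
sheaf of polar parts along $H$. We have shown that the local section of
$\mathcal Q$ defined by $\eta(\cdot,w)$ is independent of $w$. By Lemma
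\ref{lines}(3), the sections obtained from different polydiscs agree on $X^0$.
By (M3) and Hartogs' theorem they agree everywhere. They therefore glue to a
section $\kappa\in H^0(X^1,\mathcal Q)$ of weight $k$.

The image of $\kappa$ in $H^1(X^1,TX)$ has weight $k>0$, so it is zero by
hypothesis. Hence $\kappa$ is the polar part of a vector field $\xi$ on $N$.
Averaging $\lambda^{-k}\delta_\lambda^*\xi$ over $|\lambda|=1$, we may assume
that $\xi$ has weight $k$. Now $\eta-\xi\circ e_0$ is holomorphic on
$A\times\PP^1$. By Lemma \ref{lines}(1),
\[
\eta=\xi\circ e_0+de_0(\zeta)
\]
for a unique $\zeta$ of the stated form, and uniqueness gives it weight $k$.

Having positive weight, $\xi$ vanishes at $o$ and $\zeta'$ vanishes on $A_0$.
So their flows define a new presentation. Its rescaled map is
\[
\Exp(-t^k\xi)\circ e_t\circ\Exp(-t^k\zeta)=e_0+O(t^{k+1}).\qedhere
\]
\end{proof}

\subsection{Convergence}
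We use the following theorem of Eakin and Harris \cite{EH}. If
$\psi:(\CC^l,0)\to(\CC^n,0)$ is a holomorphic germ of generic rank $n$, and $h$
is a formal power series such that $h\circ\psi$ converges, then $h$ converges.

\begin{proof}[Proof of Theorem \ref{criterion}]
Start with the presentation $(\phi,F)$ of Lemma \ref{start}, and apply
Proposition \ref{step} for $k=1,2,\dots$. Fix $a_0=(o,v^0)\in A_0$. In
homogeneous coordinates at $o$ or at $(a_0,0)$, a term of weight at least $k$
vanishes to order at least $k/\mu$. So the successive corrections converge as
formal power series. In the limit we get an invertible formal map $h$ of $(N,o)$
and formal maps $g,b$ at $a_0$, with $g(a_0)=a_0$, such that
\begin{equation}\label{formal}
h(y\exp sv)=\phi^{-1}F\Bigl(g(a),\frac{s}{1-b(a)s}\Bigr),\qquad a=(y,v).
\end{equation}

The map sending $(a,b)$ to the $2$-jet at $s=0$ of $F(a,s/(1-bs))$ is an
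immersion, so it has a local holomorphic left inverse. Taking $2$-jets in
\eqref{formal} thus expresses $g(a)$ and $b(a)$ as holomorphic functions of $a$
and the jet $j^2h(y)$. Substitute this in \eqref{formal} and differentiate in
$y$. Since right translations are invertible, we get for every $l\ge0$ an
identity
\begin{equation}\label{reflect}
j^lh(y\exp sv)=R_l\bigl(y,v,s,j^{l+2}h(y)\bigr),
\end{equation}
where $R_l$ is holomorphic near $(o,v^0,0,j^{l+2}h(o))$.

Define $\psi_r:(\Sigma\times\CC)^r\to N$ by
$\psi_r=\exp(s_1v^1)\cdots\exp(s_rv^r)$, and take its germ at the point where
all $(v^i,s_i)=(v^0,0)$. Starting from $\psi_0=o$, induction on $r$ and
\eqref{reflect} show that $(j^lh)\circ\psi_r$ converges for all $l$ and $r$.
Since $\Sigma$ is irreducible and generates $\fm$, the morphism $\psi_r$ is
dominant for large $r$. Its germ then has generic rank $n$, so $h$ converges.

Put $\Phi=\phi\circ h$. The derivative of \eqref{formal} at $s=0$ shows that
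$d\Phi_y$ sends an open set of tangent directions of lines into
$\mathcal C_{\Phi(y)}$. Both varieties are irreducible of dimension $p$, so
$d\Phi_y$ identifies them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $\alpha$ is long]
Propositions \ref{ismodel}, \ref{H1} and \ref{adapted} verify the hypotheses of
Theorem \ref{criterion}. By Theorem \ref{CF}, the germ $\Phi$ extends to an
isomorphism $X\to M$.
\end{proof}

\section{$(C_m,\alpha_k,\alpha_{k-1})$ case}\label{s:C}

Here $\bS$ does not determine the bracket of $\fm$. Following \cite{HL1}, we
therefore allow several models.

\subsection{Presymplectic Grassmannians}
Let $\dim V=k\ge2$ and $\dim W=q\ge2$, and let $\omega$ be any skew form on $W$.
Give $E=V^*\oplus W\oplus V$ the sum $\widetilde\omega$ of $\omega$ and the
standard symplectic form on $V^*\oplus V$. Let $X_\omega\subset\Gr(k,E)$ be the
scheme of isotropic $k$-planes, and put $o=V^*$. For $\omega$ of maximal rank,
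odd $q$ gives the remaining varieties of Theorem \ref{list}, and even $q$ gives
the symplectic Grassmannians.

Grade $E$ by giving $V^*,W,V$ the degrees $-1,0,1$. This defines dilations
preserving $\widetilde\omega$. The endomorphisms of positive degree that
preserve $\widetilde\omega$ infinitesimally form the Lie algebra
\[
\fm=(V\otimes W)\oplus\Sym^2V,\qquad
[\lambda\otimes w,\lambda'\otimes w']=-2\omega(w,w')\lambda\lambda' .
\]
The group $N$ acts simply transitively on the isotropic planes transverse to
$W\oplus V$.

A line through $o$ is a pencil of planes containing a hyperplane
$\ker\lambda\subset V^*$. It is given by a vector of $W\oplus V$ orthogonal to
$\ker\lambda$, that is, by a vector $w+c\lambda$. Hence
\[
\hS=\{\lambda\otimes w+c\lambda^2:\lambda\in V,\ w\in W,\ c\in\CC\},
\]
independently of $\omega$. The variety $\bS$ is a projective bundle over
$\PP V$; it is smooth, nonlinear and spans $\PP\fm$. For $v\in\hS$, the
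endomorphism $v\circ v$ kills $V^*$, so $\exp(sv)o$ is the corresponding line.

\begin{proposition}\label{Cmodel}
The variety $X=X_\omega$ is a model, $-K_X$ is an ample Cartier divisor, and the
dilations act trivially on $H^1(X^1,TX)$.
\end{proposition}

\begin{proof}
\emph{Dimensions.} For $l\le k$, let $I_l\subset\Hom(\CC^l,E)$ be the scheme of
maps with isotropic image. It is defined by $\binom l2$ equations. The maps
whose $V^*$-component has a $j$-dimensional kernel have codimension at least
$j^2$. On this locus the equations are affine linear in the $V$-component, of
rank $\binom l2-\binom j2$. So the corresponding stratum of $I_l$ has
codimension at least $\binom l2+\binom{j+1}2$ in $\Hom(\CC^l,E)$. It follows
that $I_l$ is an irreducible complete intersection, smooth where $j\le1$, and
hence normal.

Thus $X$ is a normal local complete intersection, and $-K_X=\OO(k+q+1)$ by
adjunction. The planes $\Pi$ with $j=\dim\Pi\cap(W\oplus V)\le1$ are smooth
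points, which gives (M2). Those with $j\ge2$ have codimension at least three.
The count for $l=k-1$, applied to $E$ and to $u^\perp/\CC u$ for $u\in V$ or
$u\in\ker\omega$, gives three further bounds:
\begin{itemize}
\item the noninjective maps have codimension at least $q+2\ge4$ in $I_k$;
\item the planes meeting $V$ have codimension at least $q+1\ge3$ in $X$;
\item the planes meeting $\ker\omega$ have codimension at least
$q+2-\dim\ker\omega\ge2$ in $X$.
\end{itemize}
The last bound gives (M3), since the other planes form one orbit by Witt's
theorem. So $X$ is a model.

\emph{The set $X^1$.} Suppose that $\Pi\cap(W\oplus V)=\CC u$ with $u\notin V$,
and write $\Pi=\Pi'\oplus\CC u$. Choose $u'$ so that $\Pi'\oplus\CC u'$ is
transverse to $W\oplus V$. Adding a vector of $V$, we can make $u'$ orthogonal
to $\Pi'$. Then $\Pi$ is joined by a line to the point $\Pi'\oplus\CC u'$ of
$N$. This line has $v_1\ne0$ because $u\notin V$. Hence $\Pi\in X^1$, and
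$X\setminus X^1$ has codimension at least three.

\emph{Cohomology.} The injective maps $I_k^\circ\subset I_k$ form the frame
bundle of the tautological bundle $\mathcal E$ on $X$. As $I_k$ is affine and
Cohen--Macaulay, the first bound gives, in algebraic cohomology,
\[
H^0(I_k^\circ,\OO)=\CC[I_k],\qquad H^1(I_k^\circ,\OO)=H^2(I_k^\circ,\OO)=0 .
\]
Taking $GL_k$-isotypic parts, we find that
$\wedge^2E^*\to H^0(X,\wedge^2\mathcal E^*)$ is onto, and that
$H^1(X,\mathcal E^*)=H^2(X,\mathcal E^*\otimes\mathcal E)=0$. Since
$T\Gr=(\mathcal E^*\otimes E)/(\mathcal E^*\otimes\mathcal E)$, we get
$H^1(X,T\Gr|_X)=0$. Now apply GAGA and Theorem \ref{scheja} to the last two
terms of the sequence
\[
0\to TX\to T\Gr\to\wedge^2\mathcal E^*\to0\qquad\text{on }X^1 .
\]
This shows that $H^1(X^1,TX)$ is an equivariant quotient of
$\wedge^2E^*/\mathfrak{gl}(E)\widetilde\omega=\wedge^2(\ker\omega)^*$. The
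dilations act trivially on $\ker\omega\subset W$.
\end{proof}

\subsection{Local and global equivalence}

\begin{proposition}\label{Cadapted}
Every $\bS$-coframe at a general point $x$ is adapted to $X_\omega$ for some
$\omega$.
\end{proposition}

\begin{proof}
Let $\{\,,\}$ be the $\fm_2$-component of $\sigma_x$ on $\wedge^2\fm_1$. Take a
member with $f(0)=x$ and $v(0)=\lambda\otimes w\neq0$, and apply Lemma
\ref{jacobi} to $u=\lambda'\otimes w+\lambda\otimes w'$. Letting all letters
depend on $s$, we can write
\[
v(s)=\lambda\otimes w+c\lambda^2,\qquad
u(s)=\lambda'\otimes w+\lambda\otimes w'+c'\lambda^2+2c\lambda\lambda',
\]
with $c(0)=c'(0)=0$. The $\fm_2$-component of the conclusion of the lemma is
\begin{equation}\label{symbol}
\{\lambda\otimes w,\ \lambda'\otimes w+\lambda\otimes w'\}
+2\dot c(0)\lambda\lambda'\in\CC\lambda^2 .
\end{equation}

Taking $\lambda'=0$ shows that $\{\lambda\otimes w,\lambda\otimes w'\}$ is a
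multiple of $\lambda^2$. The factor is a regular function on $\PP V$, hence a
constant, which we call $-2\omega(w,w')$. Taking $w'=0$ shows that
$\{\lambda\otimes w,\lambda'\otimes w\}$ is divisible by $\lambda$. It is
unchanged when $\lambda$ is replaced by any $\lambda+r\lambda'$, so it is zero.
These two formulas determine $\{\,,\}$ on
\[
\wedge^2\fm_1=(\Sym^2V\otimes\wedge^2W)\oplus(\wedge^2V\otimes\Sym^2W)
\]
and give (A1). Now \eqref{symbol} forces $\dot c(0)=0$, which is (A2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $\alpha$ is short]
Propositions \ref{Cmodel} and \ref{Cadapted} and Theorem \ref{criterion} give a
local equivalence $\Phi:(X_\omega,o)\to(M,x)$ for some $\omega$. Since
$X_\omega$ might be singular, we apply Theorem \ref{CF} to $M$ alone.

Let $G$ be the simply connected cover of $\Aut^0(X_\omega)$. For $g\in G$ near
the identity, $\Phi g\Phi^{-1}$ extends to an automorphism of $M$. The extension
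depends holomorphically on $g$, because its action on each
$H^0(M,K_M^{-l})$ can be read off near $x$. So $G$ acts on $M$. The manifold
$X^0$ is simply connected, since it contains the affine space $N$ as a Zariski
open subset. Hence the stabilizer of $o$ is connected and fixes $x$. Thus $\Phi$
extends to a $G$-equivariant local biholomorphism $X^0\to M$.

This map is injective. Indeed, if $\Phi(z)=x$, then the generator of the
dilations has isomorphic germs at $z$ and at $o$. So $\delta_t$ contracts a
neighborhood of $z$ to $z$ as $t\to0$. That neighborhood meets $N$, whence
$z=o$.

The image is the open $G$-orbit. It is Zariski open, being the locus where the
vector fields of $G$ span $TM$. It contains a compact curve, because lines with
$c\ne0$ lie in $X^0$. As $M$ has Picard number one, the complement of the image
contains no divisor. By (M3) and Hartogs' theorem, $M$ and $X_\omega$ have the
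same anticanonical ring. Therefore $M\cong X_\omega$.

If $\dim\ker\omega\ge2$, the equations of $X_\omega$ drop rank at an isotropic
plane containing a $2$-plane of $\ker\omega$, and $X_\omega$ is singular there.
Since $M$ is smooth, $\omega$ has maximal rank, and $M\cong X$.
\end{proof}

\end{document}
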